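\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem*{coro}{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{The Whitehead theorem for topological orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orbifold. Homotopy theory. Equivariant ANR}

\begin{abstract}
We determine how far the Whitehead theorem for orbifolds extends beyond
the smooth case. A paracompact orbispace whose charts are equivariant
ANRs is shown to have the homotopy type of an orbi-CW-complex. This
proves a conjecture of Pardon and gives the Whitehead theorem for all
such orbispaces. For a topological orbifold, the conclusion holds on
every open subset exactly when the fixed-point sets in the charts are
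locally contractible. Two examples mark the limits of the theorem. It
fails for closed topological orbifolds in general. In infinite
dimensions it fails even if all fixed-point sets are compact absolute
retracts: every nontrivial compact Lie group has a semifree action on
the Hilbert cube which fixes an arc and is not equivariantly
contractible. This answers Jaworowski's problem in the negative.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{C}, Chen attached to an orbispace a system of homotopy groups
indexed by isotropy types. He proved that these groups detect homotopy
equivalences between finite cell complexes, and hence between compact
smooth orbifolds. Gepner and Henriques \cite{GH} developed a general
homotopy theory of cellular stacks, and Pardon \cite[\S3]{P2} proved the
Whitehead theorem for arbitrary orbi-CW-complexes. For the homotopy
theory of separated differentiable stacks, see \cite{CCL}.

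These results start from a cell structure or a smooth structure, and a
topological orbifold comes with neither. Pardon conjectured that every
metrizable locally tame topological orbifold nevertheless has the
homotopy type of an orbi-CW-complex
\cite[Conjecture 3.8 of the arXiv version]{P2}. The purpose of this paper
is to prove this under a much weaker local hypothesis, and then to find
out whether the hypothesis can be removed.

\medskip
\noindent{\bf Convention}\hspace{2mm}
As in \cite{P1,P2}, an orbispace is a topological stack $X$, with
Hausdorff coarse space $|X|$, that is covered by open substacks $U/G$
with $G$ finite and $U$ Hausdorff. These substacks are called charts.
The symbol $U/G$ always means the stack quotient, and $BG=\ast/G$.
Open sets, compactness and paracompactness refer to $|X|$. A map is
\emph{representable} if it is injective on isotropy groups. These are the
maps used in \cite{C}; ours need not be representable unless we say so.
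A homotopy is a map $X\times I\to Y$, where $I=[0,1]$, and $[[X;Y]]$
denotes the set of homotopy classes.
\medskip

For a finite group $H$, let $\pi_0^H(X)$ be the set of homotopy classes
of representable maps $o:BH\to X$. For $k\ge1$, let $\pi_k^H(X,o)$ be the
group of based homotopy classes of maps $S^k\times BH\to X$, a based map
being one whose restriction to $\ast\times BH$ is identified with $o$.
These are the invariants of \cite[Definition 1.1]{C}. A \emph{weak
equivalence} is a representable map inducing bijections on all of them.

\begin{defi}
An orbispace is a {\em topological orbifold} if it is paracompact and is
covered by charts $U/G$ in which $U$ is a topological manifold. It is
{\em locally tame} if the $U$ can be taken to be invariant open subsets of
linear representations. An {\em ANR orbispace} is a paracompact orbispace
covered by charts $U/G$ in which $U$ is a metrizable $G$-equivariant
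absolute neighborhood retract ($G$-ANR).
\end{defi}

Invariant open subsets of normed linear representations are $G$-ANRs. So
smooth orbifolds, locally tame topological orbifolds, and paracompact
Banach orbifolds with linear charts are ANR orbispaces. Our first result
is the following.

\begin{thm}\label{A}
Let $X$ be an ANR orbispace.
\begin{itemize}
\item[(1)] $X$ is homotopy equivalent to an orbi-CW-complex.
\item[(2)] Every weak equivalence $f:Y\to Y'$ of orbispaces induces a
bijection $[[X;Y]]\to[[X;Y']]$, and also a bijection on the classes of
representable maps.
\item[(3)] A map from $X$ to an ANR orbispace is a homotopy equivalence
exactly when it is a weak equivalence.
\end{itemize}
\end{thm}

No compactness is assumed, and there is no bound on the dimension or on
the orders of the isotropy groups.

\begin{coro}
Pardon's conjecture is true, and the Whitehead theorem holds for all
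locally tame topological orbifolds.
\end{coro}

For a single group action the corresponding statements are known. James
and Segal \cite{JS} proved the equivariant Whitehead theorem for
$G$-ANRs, and the $G$-homotopy type of a $G$-ANR is that of a
$G$-CW-complex \cite{Mu,AE}. Khan \cite{K} applied this to topological
$G$-manifolds. Pardon \cite{P1} showed that orbispaces of bounded
dimension and bounded isotropy are quotients by compact Lie groups. In
general there is no such presentation, for instance when $(\Z/2)^k$ occurs
as an isotropy group for every $k$. We pass from the charts to $X$ by
adapting Dold's method of patching sections \cite{Do}.

In finite dimensions the hypothesis of Theorem \ref{A} is the optimal
local one.

\begin{thm}\label{B}
Let $X$ be a paracompact orbispace covered by charts $U_i/G_i$ in which
each $U_i$ is homeomorphic to a locally compact subset of a Euclidean
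space; for example, let $X$ be any topological orbifold. The following
are equivalent.
\begin{itemize}
\item[(a)] $U_i^H$ is locally contractible for all $i$ and all
subgroups $H\subset G_i$.
\item[(b)] $X$ is an ANR orbispace.
\item[(c)] Every open subset of $X$ is homotopy equivalent to an
orbi-CW-complex.
\item[(d)] Every weak equivalence from an orbi-CW-complex to an open
subset of $X$ is a homotopy equivalence.
\end{itemize}
\end{thm}

One would like two further improvements: to treat all topological
orbifolds, and to allow infinite dimensions in Theorem \ref{B}, asking
only that the fixed-point sets be ANRs. Both are impossible, even in the
compact case.

\begin{thm}\label{C}
There is a weak equivalence between closed effective topological
orbifolds which is not a homotopy equivalence. Both orbifolds are
quotients of $S^2\times S^{35}$ by the alternating group $A_5$.
\end{thm}

Recall that an action is semifree if it is free off the fixed-point set.

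\begin{thm}\label{D}
Let $G$ be a nontrivial compact Lie group. There is a semifree action of
$G$ on the Hilbert cube $Q$ such that $Q^G$ is an arc and $Q$ is not
$G$-contractible. Thus every fixed-point set $Q^H$ is a compact absolute
retract, but $Q$ is not a $G$-ANR and does not have the $G$-homotopy type
of a $G$-CW-complex. For finite $G$, the inclusion of a fixed point
gives a weak equivalence $BG\to Q/G$ which is not a homotopy equivalence.
\end{thm}

Jaworowski \cite{J1} proved that a locally compact, separable,
finite-dimensional metric $G$-space with finitely many orbit types is a
$G$-ANR if all its fixed-point sets are ANRs. In \cite{J2} he extended
this to metric $G$-spaces with a finite structure. Whether finitely many
orbit types suffice without such restrictions is known as Jaworowski's
problem; see \cite{An}. Theorem \ref{D} answers it negatively for every
nontrivial compact Lie group, with a compact space and two orbit types.
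We know of no earlier counterexample.

Three matters lie outside these results. The finite complexes of
\cite{C} may have infinite isotropy groups, which we do not consider.
Theorem \ref{A} does not assert that a compact $X$ has the homotopy type
of a finite complex; equivariant finiteness obstructions intervene,
cf.\ \cite{Q}. Finally, Theorem \ref{D} does not decide Anderson's
conjecture on involutions of $Q$ with a single fixed point, for which see
\cite{MW}.

The paper is arranged as follows.
\begin{itemize}
\item[\S2.1] Lifts through a weak equivalence.
\item[\S2.2] Approximation and global quotients.
\item[\S3.1] Patching of lifts.
\item[\S3.2] The finite-dimensional case.
\item[\S4.1] A wild action on a closed manifold.
\item[\S4.2] An action on the Hilbert cube.
\end{itemize}

\section{Weak equivalences and orbi-CW-complexes}

\subsection{Lifts through a weak equivalence}

An orbi-CW-complex is built skeleton by skeleton from cells
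$D^k\times BH$, with $H$ finite, along representable attaching maps. We
use the following foundational facts, for which see \cite[\S\S2--3]{P2};
compare \cite[\S3.2]{C}.
\begin{itemize}
\item[(F1)] Maps to an orbispace, and isomorphisms between them, glue
along open covers and along finite closed covers.
\item[(F2)] An orbi-CW-complex $K$ is an orbispace, and a map from $K$ to
an orbispace amounts to compatible maps on the cells. The product
$K\times I$ is an orbi-CW-complex with the product cells. If $G$ is finite
and $L$ is a $G$-CW-complex, then $L/G$ is an orbi-CW-complex.
\item[(F3)] A representable map $S^k\times BH\to K$ is homotopic to a map
into the $k$-skeleton.
\end{itemize}
The closed case of (F1) is a local statement. A map to a chart $W/G$ is a
principal $G$-bundle with an equivariant map to $W$, and such bundles glue
along closed sets because their gluing functions are locally constant.

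For a space $T$, a map $T\times BH\to W/G$ is given locally on $T$ by a
homomorphism $H\to G$ and an equivariant map to $W$. So its kernel on
isotropy groups is locally constant in $T$. Hence a homotopy is
representable as soon as one end is, and every homotopy equivalence is
representable. The usual change of base point then shows that a homotopy
equivalence is a weak equivalence, as in \cite[proof of Theorem 1.6]{C}.

Fix a weak equivalence $f:Y\to Y'$. A \emph{lift} of a map
$\varphi:B\to Y'$ consists of maps $\psi:B\to Y$ and $h:B\times I\to Y'$
together with isomorphisms $h_0\cong\varphi$ and $h_1\cong f\psi$. Lifts
can be pulled back along maps to $B$, and they glue as in (F1).
Extensions of lifts are understood up to a specified isomorphism.

\begin{lem}\label{cell}
Let $\varphi:D^k\times BH\to Y'$ be any map. Every lift of $\varphi$ over
$\partial D^k\times BH$ extends to $D^k\times BH$.
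\end{lem}

\begin{proof}
Define a simplicial set $S^H(Y)$ as follows. An $n$-simplex is a family
of maps $y_\alpha:\Delta^m\times BH\to Y$, indexed by the monotone maps
$\alpha:[m]\to[n]$, with isomorphisms
$\beta^*y_\alpha\cong y_{\alpha\beta}$ compatible with composition.

Let $T$ be a finite ordered simplicial complex. By (F1), a simplicial map
$T\to S^H(Y)$ determines a map $T\times BH\to Y$. Conversely, suppose we
are given $y:T\times BH\to Y$, a simplicial map on a subcomplex $T'$, and
an isomorphism between the two over $T'$. Then the simplicial map extends
to one representing $y$: on each simplex outside $T'$, use the restriction
of $y$.

Since a simplex retracts onto each horn, $S^H(Y)$ is a Kan complex. On
each of its components the kernel on isotropy groups is a fixed normal
subgroup $N\subset H$, and maps with this kernel are the same as
representable maps for the group $H/N$. Taking
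$T=\partial\Delta^{r+1}$ and $T=\partial\Delta^{r+1}\times\Delta^1$, we
find that $\pi_0S^H(Y)=\bigsqcup_N\pi_0^{H/N}(Y)$, and that the higher
homotopy groups are the groups $\pi_r^{H/N}(Y,o)$. Since $f$ preserves
kernels, $S^H(Y)\to S^H(Y')$ is a weak equivalence of Kan complexes.
Therefore evaluation at the initial point,
\[
S^H(Y')^{\Delta^1}\times_{S^H(Y')}S^H(Y)\longrightarrow S^H(Y'),
\]
is a trivial Kan fibration. Represent $\varphi$ and $\psi$ by simplicial
maps, and then represent $h$ compatibly with its two ends. The lifting
property for $\partial\Delta^k\subset\Delta^k$ gives the extension.
\end{proof}

\begin{lem}\label{cw}
Let $K$ be an orbi-CW-complex and let $k=0$ or $1$. For any map
$K\times I^k\to Y'$, every lift over $K\times\partial I^k$ extends to
$K\times I^k$. Consequently $[[K;Y]]\to[[K;Y']]$ is bijective, and a weak
equivalence between orbispaces having the homotopy type of
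orbi-CW-complexes is a homotopy equivalence.
\end{lem}

\begin{proof}
Apply Lemma \ref{cell} cell by cell, using (F2). The case $k=0$ gives
surjectivity. The case $k=1$, with constant homotopies over
$K\times\partial I$, gives injectivity. If $Y$ and $Y'$ have the homotopy
type of orbi-CW-complexes, surjectivity gives $g$ with $fg\simeq1$. Then
$fgf\simeq f$, and injectivity gives $gf\simeq1$.
\end{proof}

\subsection{Approximation and global quotients}

\begin{lem}\label{approx}
Every orbispace $X$ admits a weak equivalence $f:K\to X$ from an
orbi-CW-complex.
\end{lem}

\begin{proof}
Start with $K_{-1}=\emptyset$. Suppose a representable $f:K_{k-1}\to X$
has been constructed. Consider all triples $(H,a,b)$ in which
$a:\partial D^k\times BH\to K_{k-1}$ is representable and
$b:D^k\times BH\to X$ is a representable extension of $fa$. For each
isomorphism class of triples, attach a cell along $a$ and map it to $X$ by
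$b$. The resulting map $f:K\to X$ is representable and is onto on
$\pi_0^H$.

By (F3) we need only consider base points $o$ in $K_0$. An element of
$\pi_k^H(X,fo)$ is represented by a map $b$ whose boundary is identified
with the constant map at $fo$. The cell attached for this $b$ and the
constant $a$ represents a preimage.

For injectivity, let $a:S^{k-1}\times BH\to K$ be representable, with
$k\ge1$, and suppose that $fa$ extends over the disc. By (F3) we may
deform $a$ into $K_{k-1}$. It then extends over one of the attached
$k$-cells. So $f$ is injective on $\pi_{k-1}^H$.
\end{proof}

\begin{lem}\label{quot}
Let $G$ be finite, and let $g:M\to M'$ be a $G$-map of Hausdorff spaces.
\begin{itemize}
\item[(1)] If $g^H$ is a weak homotopy equivalence for every subgroup
$H\subset G$, then $g/G:M/G\to M'/G$ is a weak equivalence.
\item[(2)] If $g/G$ has a right homotopy inverse, then $g$ has a right
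$G$-homotopy inverse.
\end{itemize}
\end{lem}

\begin{proof}
(1) The map $g/G$ is representable. Representable maps
$T\times BH\to M/G$ are the same as maps
$T\to(\bigsqcup_\rho M^{\rho(H)})/G$, where $\rho$ runs over the
injective homomorphisms $H\to G$. So $\pi_*^H(M/G)$ is the homotopy of the
Borel construction of $\bigsqcup_\rho M^{\rho(H)}$
(cf.\ \cite[Proposition 1.4]{C}), and the claim follows.

(2) Let $h$ be a homotopy from the identity of $M'/G$ to $(g/G)s$. Pull
back the principal $G$-bundle $M'\to M'/G$ along $h$. At time $0$ the
pullback is $M'$, so by unique homotopy lifting it is $M'\times I$. Thus
$h$ is covered by a $G$-homotopy $\tilde h:M'\times I\to M'$ starting at
the identity. At time $1$ the pullback is also $s^*M$. Hence
$\tilde h_1$ is the composite of $G$-maps
$M'\cong s^*M\to M\xrightarrow{g}M'$.
\end{proof}

\section{From the charts to the orbispace}

\subsection{Patching of lifts}

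We keep the weak equivalence $f:Y\to Y'$. An orbispace $V$ is
\emph{dominated} by $K$ if there are maps $i:V\to K$ and $r:K\to V$ with
$ri\simeq1$.

\begin{lem}\label{hlp}
For any orbispace $B$ and any $\Phi:B\times I\to Y'$, every lift of $\Phi$
over $B\times0$ extends to $B\times I$.
\end{lem}

\begin{proof}
Let $(\psi,h)$ be the lift and put $J=I\times0\cup0\times I$. By (F1),
$\Phi$ and $h$ glue to a map $\Theta:B\times J\to Y'$. Choose a retraction
$R:I^2\to J$ sending $I\times1$ to the point $(0,1)$. Then
$(\psi\circ\mathrm{pr}_B,\Theta\circ(1\times R))$ is the required
extension.
\end{proof}

\begin{lem}\label{dom}
Let $V$ be dominated by an orbi-CW-complex. Then every $\varphi:V\to Y'$
has a lift. Any two lifts of $\varphi$ are the ends of a lift of
$\varphi\circ\mathrm{pr}_V:V\times I\to Y'$.
\end{lem}

\begin{proof}
Let $D=I^k$ with $k=0$ or $1$. We show that for any
$\Phi:V\times D\to Y'$, a lift $\ell$ over $V\times\partial D$ extends.
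Let $F:V\times I\to V$ be a homotopy from $ri$ to the identity, and put
$\Psi=\Phi\circ(F\times1):V\times I\times D\to Y'$.

By Lemma \ref{cw}, the pullback of $\ell$ to $K\times\partial D$ extends
to a lift of $\Phi\circ(r\times1)$. Pulling this back by $i$ gives a lift
of $\Psi$ over $V\times0\times D$. Pulling $\ell$ back by $F\times1$ gives
a lift of $\Psi$ over $V\times I\times\partial D$. The two agree on the
intersection, so they glue. The pair
$(I\times D,\,0\times D\cup I\times\partial D)$ is homeomorphic to
$(I\times D,\,0\times D)$. By Lemma \ref{hlp} the glued lift therefore
extends to $V\times I\times D$. Its restriction to $V\times1\times D$
extends $\ell$.
\end{proof}

Call an open subset of an orbispace \emph{good} if each of its open
subsets is dominated by an orbi-CW-complex. Open subsets of good sets are
good, and so are disjoint unions of good sets.

\begin{prop}\label{patch}
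A paracompact orbispace $X$ which is covered by good open sets is homotopy
equivalent to an orbi-CW-complex.
\end{prop}

\begin{proof}
We first show that every $\varphi:X\to Y'$ has a lift.

Choose a locally finite partition of unity $\{\tau_i\}$ on $|X|$
subordinate to a cover by good sets. For a nonempty finite set $S$ of
indices, put
\[
q_S=\max\bigl(0,\ \min_{i\in S}\tau_i-\max_{i\notin S}\tau_i\bigr),
\qquad q_n=\sum_{\#S=n}q_S .
\]
The sets $\{q_S>0\}$ with $\#S=n$ are good and pairwise disjoint. So the
sets $\{q_n>0\}$ are good, and they cover $|X|$. List the pairs
$(\{q_n\ge1/m\},\{q_n>0\})$, for $m,n\ge1$, as $(C_r,U_r)$, $r\ge1$. Put
$A_r=C_1\cup\dots\cup C_r$. The interiors of the closed sets $A_r$ form an
increasing cover of $|X|$.

We construct lifts $\ell_r$ over open sets $O_r\supset A_r$, with
isomorphisms $\ell_{r+1}\cong\ell_r$ near $A_r$. Begin with
$A_0=O_0=\emptyset$. Given $\ell_r$, write $U=U_{r+1}$. By Lemma \ref{dom}
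there is a lift $\ell'$ over $U$, and a lift $L$ over
$(O_r\cap U)\times I$ with ends $\ell_r$ and $\ell'$. Since $|X|$ is
normal, there is a continuous $\lambda:|X|\to I$ which is $0$ on an open
neighborhood $N_0$ of $A_r$ and $1$ on an open neighborhood $N_1$ of
$|X|\setminus O_r$. Pull $L$ back along the graph of $\lambda$. This gives
a lift $\ell''$ of $\varphi$ over $O_r\cap U$, identified with $\ell_r$
over $N_0\cap U$ and with $\ell'$ over $N_1\cap O_r\cap U$. The three
lifts
\[
\ell_r|_{N_0},\qquad \ell'',\qquad \ell'|_{N_1\cap U}
\]
glue to a lift $\ell_{r+1}$ over $O_{r+1}=N_0\cup U$. There is no cocycle
condition to check, because $N_0\cap N_1=\emptyset$. This completes the
induction. The restrictions of the $\ell_r$ to the interiors of the $A_r$
now glue to a lift over $X$.

Apply this to the weak equivalence $f:K\to X$ of Lemma \ref{approx}, with
$\varphi$ the identity of $X$. We obtain $g:X\to K$ with $fg\simeq1$.
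Then $fgf\simeq f$, and Lemma \ref{cw} gives $gf\simeq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $U/G$ be a chart with $U$ a $G$-ANR. Its open subsets have the form
$V/G$ with $V\subset U$ open and invariant. Such a $V$ is again a $G$-ANR,
so it is $G$-homotopy equivalent to a $G$-CW-complex $L$ by \cite{Mu,AE}.
Then $V/G$ is homotopy equivalent to the orbi-CW-complex $L/G$. Thus the
chart is good, and Proposition \ref{patch} gives (1).

Parts (2) and (3) follow from (1), Lemma \ref{cw}, and the fact that
homotopy equivalences are weak equivalences. For the last assertion of
(2), note that representability depends only on the homotopy class, and
that $f\psi$ is representable exactly when $\psi$ is.
\end{proof}

\subsection{The finite-dimensional case}

\begin{proof}[Proof of Theorem \ref{B}]
(a)$\Rightarrow$(b). A locally compact, locally contractible subset of a
Euclidean space is an ANR \cite{Bo}. So all the $U_i^H$ are ANRs. By the
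theorem of Jaworowski \cite{J1} quoted in the introduction, $U_i$ is a
$G_i$-ANR.

(b)$\Rightarrow$(c). The space $|X|$ is paracompact and locally
metrizable, hence metrizable. So every open subset of $X$ is an ANR
orbispace, and Theorem \ref{A} applies.

(c)$\Rightarrow$(d). This is Lemma \ref{cw}.

(d)$\Rightarrow$(a). Let $x\in U_i^H$, and let $G\supset H$ be the
isotropy group of $x$. There are arbitrarily small $G$-invariant open
neighborhoods $V$ of $x$ that are disjoint from their translates by
elements of $G_i\setminus G$. For such a $V$, the stack $V/G$ is open in
$X$. Choose a $G$-CW-approximation $L\to V$. By Lemma \ref{quot}(1) and
(d), $L/G\to V/G$ is a homotopy equivalence. By Lemma \ref{quot}(2), $V^H$
is then dominated by the CW-complex $L^H$. Since $L^H$ is locally
contractible, some neighborhood of $x$ in $V^H$ contracts in $V^H$. As $V$
was arbitrarily small, $U_i^H$ is locally contractible at $x$.
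\end{proof}

\section{Where the Whitehead theorem fails}

\subsection{A wild action on a closed manifold}

We use the classical device of building prescribed fixed-point sets from
an action without fixed points; compare \cite[I.8]{Br}. In this subsection
$G=A_5$.

\begin{lem}\label{FR}
There is an orthogonal action of $G$ on $S=S^{35}$ with $S^G=\emptyset$,
and an invariant subpolyhedron $C\subset S$ of dimension $5$, such that
$C^H$ is contractible for every proper subgroup $H$.
\end{lem}

\begin{proof}
Let $L$ be the $2$-skeleton of the Poincar\'e sphere with the action of
Floyd and Richardson \cite{FR}. It is acyclic, and consists of the complete
graph on five vertices together with one $G$-orbit of six pentagons. It
has no fixed point.

A nontrivial proper subgroup $H$ is solvable, so it has a nontrivial
normal $p$-subgroup $P$. No nontrivial element fixes a pentagon pointwise,
so $L^P$ is a graph. By Smith theory it is mod $p$ acyclic, hence a tree.
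Then $L^H$ is the fixed-point set of a finite group acting on a tree, so it
is a nonempty tree. Let $C$ be the join of two copies of the barycentric
subdivision of $L$. It is acyclic and simply connected, and
$C^H=L^H*L^H$. So $C^H$ is contractible for every proper $H$.

The complex $C$ has $42$ vertices in $6$ orbits. Each orbit has more than
one element and meets each simplex at most once. Embed $C$ in the
permutation representation $\R^{42}$ by barycentric coordinates. On each
orbit, the least coordinate of any point of $C$ is $0$. It follows that
projection to $\R^{42}/(\R^{42})^G$, followed by radial projection, embeds
$C$ in the unit sphere $S$ of that $36$-dimensional representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For a nonempty closed set $A\subset S^2$, form $M_A$ from $S^2\times S$ by
collapsing $\{a\}\times C$ to a point for each $a\in A$. The group $G$ acts
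effectively on $M_A$ through its action on $S$, and $M_A^G=A$.

We claim that $M_A$ is a manifold. A regular neighborhood of $C$ in $S$ is
contractible, and its boundary is simply connected by general position. So
it is a ball, by the $h$-cobordism theorem \cite{RS}. Thus $C$ is the
intersection of a sequence of balls, each in the interior of the one
before. Shrinking these balls in turn by radial isotopies gives a
homotopy $\phi_t:S\to S$, $t\in I$, in which $\phi_t$ is a homeomorphism
for $t>0$ and $\phi_0$ is a surjection whose only nontrivial fiber is $C$
(see \cite{Da}). The surjection
\[
S^2\times S\to S^2\times S,\qquad
(x,y)\mapsto\bigl(x,\phi_{\min(1,\,\mathrm{dist}(x,A))}(y)\bigr),
\]
has the same fibers as the quotient map to $M_A$. Hence
$M_A\cong S^2\times S$.

Let $H$ be a proper subgroup. Then $M_A^H$ is obtained from $S^2\times S^H$
by collapsing the sets $\{a\}\times C^H$. Extend a contraction of $C^H$ to
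a homotopy $k_t$ of $S^H$ starting at the identity. The homotopy
$1\times k_t$ descends to $M_A^H$, and $1\times k_1$ factors through
$M_A^H$. So $S^2\times S^H\to M_A^H$ is a homotopy equivalence.

Now let $A$ be the Warsaw circle, which is weakly contractible but not
contractible, and let $a\in A$. The natural $G$-map $g:M_{\{a\}}\to M_A$ is
a homotopy equivalence on the fixed-point set of every proper subgroup.
On $G$-fixed points it is the inclusion $\{a\}\subset A$. By
Lemma \ref{quot}(1), $g/G$ is a weak equivalence. If it were a homotopy
equivalence, Lemma \ref{quot}(2) would make $A$ contractible.
\end{proof}

\subsection{An action on the Hilbert cube}

Let $G$ be any nontrivial compact Lie group. We shall attach a sequence of
thinner and thinner staircases to a fixed arc. Each step of a staircase
contracts inside the next, but not equivariantly. The first property makes
the space an absolute retract. The second prevents equivariant homotopies
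from moving the arc.

Write $Z^+=Z\cup\{\infty\}$ for one-point compactification. Let $c$ be the
open cone $(G\times[0,\infty))/(G\times0)$, with $G$ acting by left
translation and with vertex $0$. For $j\ge0$ put
\[
m_j=(\dim G+4)^j,\qquad V_j=c^{\,m_j}.
\]
Include $V_j$ in $V_{j+1}$ by appending zeros, and let $|v|$ be the sum of
the radial coordinates of $v$. The action on $V_j\setminus\{0\}$ is free,
and $V_j^+$ is the $m_j$-fold smash power of the unreduced suspension of
$G$. Since $\dim V_i=m_i(\dim G+1)$, we have
\[
\dim V_i+2<m_j\qquad\text{for }i<j. \tag{4.2.1}
\]

For $n\ge1$, let $E_n$ be a join of finitely many copies of $G$ which is
$(\dim V_n+2)$-connected. It is a compact polyhedron with a free action.
Put
\[
W_{n,j}=V_j\quad(0\le j<n),\qquad
W_{n,j}=V_{n-1}\times[0,\infty)\quad(j\ge n).
\]
Here $G$ acts trivially on the half-line, whose coordinate is counted in
$|v|$, and $V_{n-1}$ is identified with $V_{n-1}\times0$. Let
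\[
Y_{n,j}=(E_n\times W_{n,j})^+,\qquad
Z=\bigsqcup_{n\ge1}E_n\times W_{n,n}.
\]
The $Y_{n,j}$ are subspaces of the compact metrizable space $Z^+$, and
their diameters tend to $0$ as $n\to\infty$. Define
\[
P=\bigcup_{n\ge1}\ \bigcup_{j=0}^{n}\,[j/n,1]\times Y_{n,j}
\ \subset\ I\times Z^+ .
\]
We call the part with a given $n$ the $n$-th staircase. Its slice over $t$
is $Y_{n,\lfloor nt\rfloor}$. The space $P$ is closed in $I\times Z^+$,
hence compact. The action on $P$ is semifree, with fixed-point set the arc
$F=I\times\{\infty\}$.

\begin{lem}\label{AR}
$P$ is an absolute retract.
\end{lem}

\begin{proof}
Fix $n$. For $1\le j<n$, let $b_j$ denote the ray $\{1\}\times[0,\infty)$
in the last cone coordinate of $V_j$. For $j\ge n$, let $b_j$ denote the
half-line coordinate of $W_{n,n}$. For $\tau\ge0$ define
\[
\kappa(t,v,\tau)=v+(1-\lambda)\tau\,b_{j+1}+\lambda\tau\,b_{j+2}
\]
when $t=(j+\lambda)/n$ with $0\le j<n$, $0\le\lambda\le1$ and
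$v\in W_{n,j}$. For $v\in W_{n,n}$ put $\kappa(1,v,\tau)=v+\tau b_n$. These
sums make sense, because any cone coordinate that is changed is zero in
$v$. The formulas agree on the overlaps of their closed domains. So
$\kappa$ is continuous for $v\in W_{n,\lfloor nt\rfloor}$, and
\[
\kappa(t,v,\tau)\in W_{n,\lfloor nt\rfloor+2},\qquad
|\kappa(t,v,\tau)|=|v|+\tau. \tag{4.2.2}
\]

Given $N\ge1$, put $t'=\min(1,t+2/N)$. We deform $P$ in two stages.
First slide each point $(t,z)$ to $(t',z)$. This stays in $P$, since the
slices increase with $t$. Second, on the staircases with $n\ge N$, use
\[
(t,e,v)\longmapsto(t',e,\kappa(t,v,\tau)),\qquad 0\le\tau\le\infty,
\]
with value $(t',\infty)$ at $\tau=\infty$. On $F$ and on the other
staircases keep the map $(t,z)\mapsto(t',z)$. The second stage stays in
$P$, by (4.2.2) and the inequality
$\lfloor nt'\rfloor\ge\min(n,\lfloor nt\rfloor+2)$. It is continuous along
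$F$ and at $\tau=\infty$, because it preserves $n$ and increases $|v|$ by
$\tau$.

The deformation ends in the union of $F$ and the staircases with $n<N$,
which is a finite CW-complex. The diameters of its tracks tend to $0$
uniformly as $N\to\infty$. By Hanner's theorem \cite{Ha}, a compact metric
space that is $\varepsilon$-dominated by an ANR for every $\varepsilon>0$
is an ANR. So $P$ is an ANR. For $N=1$ the deformation ends in $F$, so $P$
is contractible, and hence is an absolute retract.
\end{proof}

\begin{lem}\label{ess}
Let $0\le i<j<n$. The inclusion $Y_{n,j}\subset Y_{n,n-1}$ is not based
$G$-homotopic to a map into $Y_{n,i}$.
\end{lem}

\begin{proof}
Choose a subgroup $\Gamma\subset G$ of prime order $p$. For a based
$\Gamma$-space $Y$, write
$\tilde H^*_\Gamma(Y)=H^*(E\Gamma\times_\Gamma Y,B\Gamma;\Z/p)$, where
$B\Gamma$ is now the ordinary classifying space. Let
$u\in H^2(B\Gamma;\Z/p)$ be nonzero; all its powers are nonzero.

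The group $\Gamma$ acts freely on $V_l^+$ outside $S^0=\{0,\infty\}$. So
$H^q_\Gamma(V_l^+,S^0)=H^q(V_l^+/\Gamma,S^0)$, computed on the orbit space,
vanishes for $q>\dim V_l$. Restriction to $S^0$ is therefore an isomorphism
\[
\tilde H^q_\Gamma(V_l^+)\cong H^q(B\Gamma;\Z/p)
\qquad\text{for }q>\dim V_l. \tag{4.2.3}
\]
Let $d$ and $D$ be the least integers with $2d>\dim V_i$ and
$2D>\dim V_{n-1}$. By (4.2.3) there are classes
$\alpha\in\tilde H_\Gamma^{2d}(V_i^+)$ and
$\beta\in\tilde H_\Gamma^{2D}(V_{n-1}^+)$ restricting to $u^d$ and $u^D$,
and $\beta|_{V_i^+}=u^{D-d}\alpha$. Pull these classes back along the
projections $Y_{n,l}\to V_l^+$, keeping their names.

Suppose the inclusion were based $G$-homotopic to $g:Y_{n,j}\to Y_{n,i}$.
Then
\[
\beta|_{Y_{n,j}}=u^{D-d}g^*\alpha .
\]
The space $Y_{n,j}=(E_n)_+\wedge V_j^+$ has no reduced cohomology below
degree $m_j$. By the Serre spectral sequence the same holds for
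$\tilde H^*_\Gamma(Y_{n,j})$. Since $2d<m_j$ by (4.2.1), we get
$g^*\alpha=0$, and so $\beta|_{Y_{n,j}}=0$. But the restriction of $\beta$
to $(E_n\times0)^+\subset Y_{n,j}$ is the image of $u^D$ in
$H^{2D}_\Gamma(E_n)$. This is nonzero because $E_n$ is $2D$-connected, a
contradiction.
\end{proof}

Let $X$ be the union of two copies of $P$, glued along their fixed arcs by
$t\mapsto1-t$. A union of two compact absolute retracts meeting in an
absolute retract is an absolute retract \cite{Bo}. So $X$ is a compact
absolute retract. It is a semifree $G$-space with $X^G=F$.

\begin{prop}\label{rigid}
Every $G$-homotopy $h_s:X\to X$ starting at the identity is stationary on
$F$. In particular, $X$ is not $G$-contractible.
\end{prop}

\begin{proof}
Identify $F$ with $I$, and let $\pi:X\to I$ be the retraction given by $t$
on the first copy of $P$ and by $1-t$ on the second. Each $h_s$ preserves
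$F$. If some point of $F$ moves, then by continuity some $x\in(0,1)$ moves.
After shortening the homotopy, we may assume that $h_s(x)\in(0,1)$ for all
$s\in I$ and that $h_1(x)\ne x$. After exchanging the two copies of $P$ if
necessary, we may choose $y$ with $h_1(x)<y<x$.

By compactness of $I$, the point $x$ has a neighborhood $O$ in $X$ on which
$\pi h_s<1$ for all $s$, and $\pi h_1<y$. Take $n$ so large that
\[
i=\lfloor ny\rfloor<j=\lfloor nx\rfloor<n
\]
and the slice $\{x\}\times Y_{n,j}$ of the first copy of $P$ lies in $O$.

Define $q:\pi^{-1}[0,1)\to Y_{n,n-1}$ by $q(t,z)=z$ on the $n$-th staircase
of the first copy, and by $q=\infty$ elsewhere. This is a continuous
$G$-map. It sends $F\cap\pi^{-1}[0,1)$ to the base point and
$\pi^{-1}[0,y)$ into $Y_{n,i}$. Restricted to the slice, $qh_s$ is
therefore a based $G$-homotopy from the inclusion
$Y_{n,j}\subset Y_{n,n-1}$ to a map into $Y_{n,i}$. This contradicts
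Lemma \ref{ess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\mathrm{Cone}(G)$ be the closed cone on $G$, and give
\[
Q=X\times\prod_{k=1}^\infty\mathrm{Cone}(G)
\]
the diagonal action. By theorems of Edwards and West, a countably infinite
product of nondegenerate compact absolute retracts is a Hilbert cube (see
\cite[\S1.1]{MW}). So $Q$ is a Hilbert cube. The action is semifree and
$Q^G\cong F$. Since $X$ is an equivariant retract of $Q$,
Proposition \ref{rigid} shows that $Q$ is not $G$-contractible.

Each $Q^H$ is either $Q$ or an arc, and so is contractible. If $Q$ had the
$G$-homotopy type of a $G$-CW-complex, the equivariant Whitehead theorem
would make it $G$-contractible. Hence it does not, and by \cite{Mu,AE} it
is not a $G$-ANR. For finite $G$, apply both parts of Lemma \ref{quot} to
the inclusion of a fixed point in $Q$.
\end{proof}

\end{document}
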